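\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
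\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Short Proof of the Coding Theorems for Mixed\\ Multiple-Access Channels: Exact $\varepsilon$-Capacity Regions\\ in the Finite-Alphabet Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixed multiple-access channel (MAC) picks one memoryless component at random and uses it for an entire block. For finite alphabets and
additive costs, Han and Yagi recently placed its $\varepsilon$-capacity regions between two single-letter bounds. They proved the inner bound
tight for $\varepsilon=0$ without channel state information (CSI), and the outer bound tight for informed transmitters and countably many
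components. We give a short, self-contained proof of these results for any number of users. The converse part minimizes one potential function
over product subcodes. In the minimizing subcode the users remain independent, and letters sent at different times are on average almost
pairwise independent, so Chebyshev's inequality applies to every component. This one argument replaces both the Fano converse and Ahlswede's
strong converse, and it yields the latter as a corollary. The direct part is one random-coding argument with a universal decoder. The proof also
removes the two restrictions that Han and Yagi left open. Without CSI at the transmitters, the inner bound is the $\varepsilon$-capacity region
for every $0\le\varepsilon<1$. With it, the outer bound is the $\varepsilon$-capacity region for every mixing measure.
\end{abstract}

\begin{IEEEkeywords}
Mixed channel, multiple-access channel, $\varepsilon$-capacity region, strong converse, pinning lemma, channel state information.
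\end{IEEEkeywords}

%% ====================================================================
\section{Introduction}
\subsection{Motivation}

Suppose that several users share a link whose state $\theta$ is random, with law $w$, but does not change during a transmission. A code for such
a link can sacrifice some states in order to send faster in the others. The $\varepsilon$-capacity region describes the rates that are possible
when the overall error probability may be as large as $\varepsilon$.

Han and Yagi \cite{HY-II} studied this region when each state selects a discrete memoryless MAC $W_\theta$. Their proofs draw on four
substantial results: the information spectrum formula for general MACs, a coding lemma for informed transmitters from \cite{HY-I}, Augustin's
converse bound, and Ahlswede's wringing lemma. We show that textbook inequalities and one short selection lemma suffice, and that they give a
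stronger conclusion.

\begin{table}[t]
\centering
\caption{The coding theorems of \cite{HY-II} and their counterparts here, for $K$ users with cost constraints.}
\label{tab:summary}
\small
\begin{tabular}{lll}
\toprule
Statement & In \cite{HY-II} & Here\\
\midrule
$\cI_\Gamma(\varepsilon)$ is achievable without CSI & Thms.~4, 9(b) & Thm.~\ref{thm:main}(a)\\
$\cI_\Gamma(\varepsilon)$ is optimal without CSI & $\varepsilon=0$ (Thms.~5, 9(c)) & $0\le\varepsilon<1$ (Thm.~\ref{thm:main}(a), Cor.~\ref{cor:zero})\\
$\cO_\Gamma(\varepsilon)$ is an outer bound with any CSI & Thms.~6, 9(d) & Thm.~\ref{thm:main}(b)\\
$\cO_\Gamma(\varepsilon)$ is achievable with informed transmitters & countable $\Theta$ (Thms.~7, 10) & any $(\Theta,w)$ (Thm.~\ref{thm:main}(b))\\
All regions agree for well-ordered mixtures & Thms.~8, 9(e) & Cor.~\ref{cor:ordered}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Two regions for four scenarios}

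Two single-letter regions appear in \cite{HY-II}. Up to closure, a rate tuple lies in $\cI_\Gamma(\varepsilon)$ if some fixed input supports it
on a set of components of weight at least $1-\varepsilon$. It lies in the outage region $\cO_\Gamma(\varepsilon)$ if the same is true when the
input may vary with the component. Let $C^{\rm no}_\Gamma$, $C^{\rm rx}_\Gamma$, $C^{\rm tx}_\Gamma$ and $C^{\rm rt}_\Gamma$ be the
$\varepsilon$-capacity regions when $\theta$ is known to nobody, to the receiver, to the transmitters, and to all terminals, respectively.
We prove the following for every mixing measure and every $0\le\varepsilon<1$.
\begin{itemize}
\item \emph{Uninformed transmitters} (Theorem~\ref{thm:main}(a)).
$C^{\rm no}_\Gamma(\varepsilon)=C^{\rm rx}_\Gamma(\varepsilon)=\cI_\Gamma(\varepsilon)$.
\item \emph{Informed transmitters} (Theorem~\ref{thm:main}(b)).
$C^{\rm tx}_\Gamma(\varepsilon)=C^{\rm rt}_\Gamma(\varepsilon)=\cO_\Gamma(\varepsilon)$.
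\item \emph{Strong converse} (Corollary~\ref{cor:strong}). For one component, the converse argument shows that the average error probability
tends to one at every rate tuple outside the capacity region.
\end{itemize}

\paragraph*{Relation to earlier work}
Table~\ref{tab:summary} shows how Theorem~\ref{thm:main} contains the main results of \cite{HY-II}. The converse for $0<\varepsilon<1$ without
CSI and the direct part for uncountable $\Theta$ with informed transmitters are posed as open problems in \cite[Sec.~VIII]{HY-II}, and we know
of no earlier solution to either. We consider memoryless components only, so the auxiliary formula for general additive noise
\cite[Theorem~2]{HY-II} is outside our scope.

\subsection{Related work}

For one user, the capacity of a mixed memoryless channel is due to Ahlswede \cite{Ahl68}, and the $\varepsilon$-capacity for a general mixture
to Yagi, Han and Nomura \cite{YHN16}. The capacity region of the discrete memoryless MAC is due to Ahlswede \cite{Ahl71} and Liao
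\cite{Liao72}. Its strong converse was proved by Dueck \cite{Dueck81}, proved again by elementary means by Ahlswede \cite{Ahl82}, and sharpened
by Kosut \cite{Kos22}. These proofs, like the $K$-user version in \cite{HY-II}, first discard the badly decoded message tuples. That makes the
users dependent, and a wringing step is then needed to restore approximate independence.

For the Gaussian MAC, V.~Y.~F.~Tan \cite{Tan-cp,Tan-sr} obtained second-order converses from rectangular subcodes, which keep the users
independent. Han and Yagi \cite{HY-III} adapted his subspace decomposition to prove the Gaussian strong converse by Chebyshev's inequality,
without wringing. These arguments are the closest in spirit to ours, but they rely on the quadratic form of the Gaussian information density.

Our selection lemma is a variant of the \emph{pinning lemma} of Montanari \cite{Mon08} and of Raghavendra and N.~Tan \cite{RT12}; see also
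\cite{BRS11}. That lemma says that conditioning a random word on a few of its letters makes most pairs of letters nearly independent. The
entropy potential, and the observation that the conditioning can nearly preserve a given average, both appear in \cite{RT12}. Our contribution
is to apply this idea to a MAC code, in the form of a single minimization, and to use the resulting subcode for all components at once.

\subsection{Method}

The converse has three ingredients: the selection lemma, Chebyshev's inequality for the information density as in Wolfowitz \cite{Wol57}, and
the counting bound of Verd\'u and Han \cite{VH94,Han98} with an auxiliary output law \cite{HN03}. The passage to a limiting input and the use of
Fatou's lemma over the components follow \cite{HY-II}.

The direct part uses a decoder based on empirical mutual information, a classical device \cite{CK11,PW85,LH96}. For informed transmitters the
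decoder searches through several codebooks, as in \cite{FK15} and \cite{HY-I}. We index the codebooks by a finite set of inputs instead of by
components, which is why $\Theta$ may be arbitrary.

None of these coding results is used as a black box. We take for granted only basic facts about entropy and integration, the data-processing,
Pinsker and Chebyshev inequalities, and the weak compactness of the probability measures on a compact metric space.

\subsection{Organization}

Section~\ref{sec:prelim} gives the model, the main theorem and two routine tools. Sections~\ref{sec:direct} and \ref{sec:converse} contain the
direct and converse arguments. Section~\ref{sec:regions} deduces the theorem and its special cases, and Section~\ref{sec:conc} closes the paper.
The two tools are proved in the Appendix.

%% ====================================================================
\section{Mixed Memoryless MAC and Basic Tools}\label{sec:prelim}
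\subsection{Notation}

Information is measured in nats, and $\Cl$ stands for closure. There are $K\ge1$ users. The letter $\cS$ always denotes a nonempty subset of
$[1:K]\equiv\{1,\ldots,K\}$, and $\cS^c$ its complement. We put $x_\cS\equiv(x_k)_{k\in\cS}$ for letters, $R_\cS\equiv\sum_{k\in\cS}R_k$ for
rates, and $M_\cS\equiv\prod_{k\in\cS}M_k$ for codebook sizes. The tuple $(R-\gamma)^+$ has entries $\max\{R_k-\gamma,0\}$. For three words of
equal length, $\hat I(\ba;\bz\mid\bb)$ is the conditional mutual information computed from their joint type.

\subsection{Coding system}

The alphabets $\cX_1,\ldots,\cX_K$ and $\cZ$ are finite. Put $\cX\equiv\cX_1\times\cdots\times\cX_K$ and $L\equiv|\cX|$, and let $\cV$ be the
compact set of stochastic matrices $V:\cX\to\cZ$. A mixed memoryless MAC is specified by a probability space $(\Theta,w)$ and a measurable map
$\theta\mapsto W_\theta\in\cV$. Given $\theta$, the block channel is $W_\theta^n(\bz\mid\bx)=\prod_{t=1}^nW_\theta(z_t\mid x_t)$.

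A code of length $n$ has message set $\cM\equiv[1:M_1]\times\cdots\times[1:M_K]$, codewords $\bu_k(j)\in\cX_k^n$ for $j\in[1:M_k]$, and disjoint
decoding sets $D_{\bj}\subseteq\cZ^n$ for $\bj\in\cM$. We regard $\bu(\bj)\equiv(\bu_1(j_1),\ldots,\bu_K(j_K))$ as a word in $\cX^n$, with letters
$u_t(\bj)$. In scenario ``no'', the code does not depend on $\theta$. The decoding sets may depend measurably on $\theta$ in scenario ``rx'',
the codewords may do so in scenario ``tx'', and both may do so in scenario ``rt''. The set $\cM$ never depends on $\theta$. The error
probabilities are
\begin{equation}\label{eq:error}
e_\theta(\bj)\equiv W_\theta^n\bigl(D_{\bj}^c\mid\bu(\bj)\bigr),\qquad
\varepsilon_n\equiv\frac1{|\cM|}\sum_{\bj\in\cM}\int_\Theta e_\theta(\bj)\,dw(\theta).
\end{equation}

User $k$ has a cost function $c_k:\cX_k\to[0,\infty)$ and a budget $\Gamma_k$. Throughout, the letter costs of every codeword of user $k$ must
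sum to at most $n\Gamma_k$. We assume $\Gamma_k\ge c_{k,\min}\equiv\min_xc_k(x)$, since otherwise all the regions below are empty.

\begin{definition}
Let $0\le\varepsilon<1$ and $s\in\{{\rm no},{\rm rx},{\rm tx},{\rm rt}\}$. Call $R\in\R_+^K$ \emph{$\varepsilon$-achievable} in scenario $s$ if
some sequence of codes for that scenario satisfies $\limsup_n\varepsilon_n\le\varepsilon$ and
\begin{equation}\label{eq:rates}
\liminf_{n\to\infty}\frac1n\log M_k\ge R_k\qquad(k\in[1:K]).
\end{equation}
We write $C^s_\Gamma(\varepsilon)$ for the closure of the set of such $R$.
\end{definition}

A terminal may ignore $\theta$, so $C^{\rm no}_\Gamma(\varepsilon)\subseteq C^s_\Gamma(\varepsilon)\subseteq C^{\rm rt}_\Gamma(\varepsilon)$ for
every $s$.

\subsection{$\varepsilon$-capacity regions with cost constraint}

Let $\Delta$ be the compact set of product pmfs $p=p_1\times\cdots\times p_K$ on $\cX$. For $(X,Z)\sim p(x)V(z\mid x)$ put
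$I_\cS(p,V)\equiv I(X_\cS;Z\mid X_{\cS^c})$. By an \emph{input} we mean a Borel probability measure $\mu$ on $\Delta$, and we set
\[
I_\cS(\mu,V)\equiv\int_\Delta I_\cS(p,V)\,d\mu(p),\qquad c_k(\mu)\equiv\int_\Delta\sum_{x\in\cX_k}p_k(x)c_k(x)\,d\mu(p).
\]
Let $\oP_\Gamma$ be the set of inputs with $c_k(\mu)\le\Gamma_k$ for all $k$, and let $\cP_\Gamma$ consist of those with finite support.

The elements of $\cP_\Gamma$ are the time-sharing inputs of \cite{HY-II}. Indeed, if $X_1,\ldots,X_K$ are conditionally independent given a
finite-valued $T$, let $\mu$ be the law of $P_{X|T}(\cdot\mid T)$. Then $I_\cS(\mu,V)=I(X_\cS;Z\mid X_{\cS^c}T)$ and $c_k(\mu)=\E c_k(X_k)$.
Conversely, given $\mu$, draw $T\sim\mu$ and then draw $X$ from the pmf $T$.

Define
\begin{align}
\Lambda(\mu,V)&\equiv\bigl\{R\in\R_+^K:R_\cS\le I_\cS(\mu,V)\mbox{ for all }\cS\bigr\},\qquad
C_\Gamma(V)\equiv\bigcup_{\mu\in\cP_\Gamma}\Lambda(\mu,V),\\
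\cI_\Gamma(\varepsilon)&\equiv\Cl\Bigl(\bigcup_{\mu\in\cP_\Gamma}\bigl\{R\in\R_+^K:w\{\theta:R\notin\Lambda(\mu,W_\theta)\}\le\varepsilon\bigr\}\Bigr),\label{eq:I}\\
\cO_\Gamma(\varepsilon)&\equiv\bigl\{R\in\R_+^K:w\{\theta:R\notin C_\Gamma(W_\theta)\}\le\varepsilon\bigr\}.\label{eq:O}
\end{align}

\begin{theorem}[$\varepsilon$-capacity regions]\label{thm:main}
For every finite-alphabet mixed memoryless $K$-user MAC, with any probability space $(\Theta,w)$ and any additive cost constraint $\Gamma$, and
for every $0\le\varepsilon<1$:
\begin{itemize}
\item[(a)] $C^{\rm no}_\Gamma(\varepsilon)=C^{\rm rx}_\Gamma(\varepsilon)=\cI_\Gamma(\varepsilon)$;
\item[(b)] $C^{\rm tx}_\Gamma(\varepsilon)=C^{\rm rt}_\Gamma(\varepsilon)=\cO_\Gamma(\varepsilon)$.
\end{itemize}
\end{theorem}

Thus informing the receiver never changes the region, and informing the transmitters allows the input to be chosen after $\theta$ instead of
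before it. The two regions can differ \cite[Proposition~3]{HY-II}. The theorem is proved in Section~\ref{sec:regions}.

\subsection{Two elementary tools}

The first tool collects the topological facts that we need.

\begin{lemma}[Compactness]\label{lem:compact}
Give $\oP_\Gamma$ the topology of weak convergence.
\begin{itemize}
\item[(a)] $\oP_\Gamma$ is compact and metrizable, and each $I_\cS$ is continuous on $\oP_\Gamma\times\cV$.
\item[(b)] $\Lambda(\mu,V)\subseteq C_\Gamma(V)$ for every $\mu\in\oP_\Gamma$. The set $\{(R,V):R\in C_\Gamma(V)\}$ is closed, so the event in
\eqref{eq:O} is measurable. The region $\cO_\Gamma(\varepsilon)$ is closed.
\item[(c)] For each $\gamma>0$ there is a finite set $\cF_\gamma\subseteq\cP_\Gamma$ with the following property. For every $\mu\in\oP_\Gamma$
there is $\nu\in\cF_\gamma$ such that, for all $R$ and $V$,
\[
R\in\Lambda(\mu,V)\quad\Longrightarrow\quad(R-\gamma)^+\in\Lambda(\nu,V).
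\]
\end{itemize}
\end{lemma}

The second is a standard estimate from the method of types \cite{CK11}.

\begin{lemma}[Type counting]\label{lem:types}
Let $Q:\mathsf B\to\mathsf A$ be a stochastic matrix between finite sets. Fix $\bb\in\mathsf B^m$ and $\bz\in\cZ^m$, and let $\bA$ have the law
$\prod_{t=1}^mQ(\cdot\mid b_t)$. Then, for every real $r$,
\[
\Pr\{\hat I(\bA;\bz\mid\bb)\ge r\}\le(m+1)^{|\mathsf A||\mathsf B||\cZ|}e^{-mr}.
\]
\end{lemma}

%% ====================================================================
\section{Direct Part: One Decoder for All Components}\label{sec:direct}
\subsection{The result}

\begin{proposition}[Coding with finitely many inputs]\label{prop:direct}
Let $\cF\subseteq\cP_\Gamma$ be finite and nonempty, and let $R\in\R_+^K$ satisfy
\[
w\Bigl\{\theta:R\notin\bigcup_{\nu\in\cF}\Lambda(\nu,W_\theta)\Bigr\}\le\varepsilon.
\]
Then $R\in C^{\rm tx}_\Gamma(\varepsilon)$. If $|\cF|=1$, then $R\in C^{\rm no}_\Gamma(\varepsilon)$.
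\end{proposition}

Each user keeps one codebook for each $\nu\in\cF$, and $\theta$ serves only to choose among them. The decoder is told neither $\theta$ nor the
choice.

\subsection{Proof of Proposition~\ref{prop:direct}}

Fix $\gamma>0$. The regions are closed, so it is enough to achieve $(R-2\gamma)^+$. Put
\[
m\equiv n-\lceil n^{2/3}\rceil,\qquad M_k\equiv\lceil e^{m(R_k-2\gamma)}\rceil,\qquad\cA\equiv\{k:R_k>2\gamma\}.
\]
The rates $\frac1n\log M_k$ tend to the entries of $(R-2\gamma)^+$. Users outside $\cA$ have one message, so we may assume $\cA\ne\emptyset$.
For $\cS\subseteq\cA$ we have $M_\cS\le2^Ke^{m(R_\cS-2\gamma)}$. The messages are sent in the first $m$ channel uses.

\emph{Step 1 (Random code).} Independently for each $\nu\in\cF$, draw a word $\bT_\nu$ of $m$ i.i.d.\ letters with law $\nu$. Its $t$th letter is
a product pmf. Given $\bT_\nu$, draw all letters of the words $\bX_{\nu,k}(j)$, $k\in[1:K]$, $j\in[1:M_k]$, independently, taking the $t$th
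letter from the $k$th factor of that pmf. Write $\bX_{\nu,\cS}(\bj)\equiv(\bX_{\nu,k}(j_k))_{k\in\cS}$.

Order $\cF$ arbitrarily. Call $\theta$ \emph{good} if $R\in\Lambda(\nu,W_\theta)$ for some $\nu\in\cF$. The encoders use the codebooks of the
first such $\nu$, or of the first element of $\cF$ if $\theta$ is not good. This rule is measurable, and it does not involve $\theta$ when
$|\cF|=1$. Given the output $\bZ\in\cZ^m$, say that a pair $(\nu,\bj)$ \emph{passes} if
\begin{equation}\label{eq:test}
\hat I\bigl(\bX_{\nu,\cS}(\bj);\bZ\bigm|\bX_{\nu,\cS^c}(\bj),\bT_\nu\bigr)\ge R_\cS-\gamma\qquad\mbox{for all }\cS\subseteq\cA.
\end{equation}
If exactly one pair passes, the decoder outputs its $\bj$. Otherwise it declares an error.

\emph{Step 2 (Error on a good component).} Fix a good $\theta$ and let $(\nu,\bj)$ be the transmitted pair. The letters of $\bT_\nu$, of the
transmitted words and of $\bZ$ form an i.i.d.\ sequence of tuples. By the law of large numbers, the left side of \eqref{eq:test} tends in
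probability to $I_\cS(\nu,W_\theta)\ge R_\cS$. So $(\nu,\bj)$ passes with probability tending to one.

To any other pair $(\nu',\bj')$ assign the set $\cS=\{k:j'_k\ne j_k\}\subseteq\cA$ if $\nu'=\nu$, and the set $\cS=\cA$ if $\nu'\ne\nu$. At most
$|\cF|M_\cS$ pairs are assigned a given $\cS$. In both cases $\bX_{\nu',\cS}(\bj')$ is conditionally independent of
$(\bX_{\nu',\cS^c}(\bj'),\bZ)$ given $\bT_{\nu'}$. Apply Lemma~\ref{lem:types} conditionally on $\bZ$ and on
$\bb=(\bX_{\nu',\cS^c}(\bj'),\bT_{\nu'})$. For a constant $d$ that depends only on $\cF$ and the alphabets, the probability that some other pair
passes is at most
\[
\sum_{\cS\subseteq\cA}|\cF|M_\cS(m+1)^de^{-m(R_\cS-\gamma)}\le4^K|\cF|(m+1)^de^{-m\gamma}\to0.
\]

\emph{Step 3 (Costs).} Extend each word to length $n$ with letters of least cost. If the extended word exceeds its budget, the encoder sends
$n$ letters of least cost instead. The decoder is unchanged and ignores the last $n-m$ outputs. A word of user $k$ is replaced only if its
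first $m$ letters cost more than
\[
m\Gamma_k+(n-m)(\Gamma_k-c_{k,\min}).
\]
These letters are i.i.d.\ with mean cost at most $\Gamma_k$. If $\Gamma_k>c_{k,\min}$, Chebyshev's inequality bounds the probability of
replacement by $O(n^{-1/3})$. If $\Gamma_k=c_{k,\min}$, that probability is zero. Only the $K$ transmitted words affect the output, so the
ensemble error probability on each good component still tends to zero.

\emph{Step 4 (Conclusion).} The good components have weight at least $1-\varepsilon$. By dominated convergence, the ensemble average of
$\varepsilon_n$ is at most $\varepsilon+o(1)$. For each $n$, choose a realization that is no worse than the average.\hfill$\Box$

%% ====================================================================
\section{Converse Part: One Subcode for All Components}\label{sec:converse}
\subsection{The result}

\begin{proposition}[Converse with a common input]\label{prop:converse}
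Let $R\in\R_+^K$, and consider a sequence of codes for scenario ``rx'' that satisfies \eqref{eq:rates}. Then there is $\mu\in\oP_\Gamma$ such that
\begin{equation}\label{eq:converse}
w\{\theta:R\notin\Lambda(\mu,W_\theta)\}\le\liminf_{n\to\infty}\varepsilon_n.
\end{equation}
\end{proposition}

\begin{corollary}[Strong converse]\label{cor:strong}
Let $V\in\cV$ and $R\in\R_+^K\setminus C_\Gamma(V)$. If a sequence of codes for $V$ satisfies \eqref{eq:rates}, then its average error
probability tends to one.
\end{corollary}

\begin{proof}
Let $V$ be the only component. By Lemma~\ref{lem:compact}(b), the left side of \eqref{eq:converse} equals one for every $\mu\in\oP_\Gamma$.
\end{proof}

\subsection{Outline of the proof and a lemma}

In a given code, the letters at different times may be strongly dependent, so a sum of per-letter information densities need not concentrate.
We pass to a subcode in which it does, at a negligible cost in rate and in error probability.

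A \emph{box} is a nonempty product set $\cB=\cB_1\times\cdots\times\cB_K\subseteq\cM$. Given a box, let $\bJ$ be uniform on it and let
$U_t\equiv u_t(\bJ)\in\cX$ be the tuple of letters sent at time $t$. We write $H_\cB$ and $I_\cB$ for entropy and mutual information under this
law, and $e(\cB)$ for the average over $\cB$ of a function $e$ on $\cM$.

\begin{lemma}[Selection of a box]\label{lem:box}
Let $\delta\equiv n^{-1/3}$. For any $K$ codebooks of length $n$ and any $e:\cM\to[0,1]$, there is a box $\cB$ such that
\begin{align}
e(\cB)&\le e(\cM)+\delta\log L,\label{eq:box-error}\\
\frac1n\log\frac{|\cM|}{|\cB|}&\le\delta(1+\delta\log L),\label{eq:box-size}\\
\frac1n\sum_{t=1}^nI_\cB(U_s;U_t)&\le\delta\log L\qquad(s=1,\ldots,n).\label{eq:box-pairs}
\end{align}
\end{lemma}

\begin{proof}
Among the finitely many boxes, let $\cB$ minimize
\begin{equation}\label{eq:potential}
\Phi(\cB)\equiv e(\cB)+\frac\delta n\sum_{t=1}^nH_\cB(U_t)+\delta^2\log\frac{|\cM|}{|\cB|}.
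\end{equation}
The three terms are nonnegative, and $\Phi(\cB)\le\Phi(\cM)\le e(\cM)+\delta\log L$. Since $e\le1$ and $1/n=\delta^3$, this gives
\eqref{eq:box-error} and \eqref{eq:box-size}.

Fix $s$ and split $\cB$ into the nonempty sets $\cB^x\equiv\{\bj\in\cB:u_s(\bj)=x\}$. Each $\cB^x$ is a box, because the condition
$u_s(\bj)=x$ restricts each $j_k$ separately. Also $|\cB^x|/|\cB|=\Pr\{U_s=x\}$. By minimality,
\[
0\le\sum_x\Pr\{U_s=x\}\,\Phi(\cB^x)-\Phi(\cB)=-\frac\delta n\sum_{t=1}^nI_\cB(U_s;U_t)+\delta^2H_\cB(U_s).
\]
As $H_\cB(U_s)\le\log L$, this proves \eqref{eq:box-pairs}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}

\emph{Step 1 (The input).} In scenario ``rx'' the codewords do not depend on $\theta$. For each $n$, apply Lemma~\ref{lem:box} with
$e(\bj)\equiv\int e_\theta(\bj)\,dw(\theta)$, and let $\bJ$ be uniform on the resulting box $\cB$. The $K$ messages are independent, so the law
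$p^{(t)}$ of $U_t$ lies in $\Delta$. Let $\mu_n$ be the empirical distribution of $p^{(1)},\ldots,p^{(n)}$. Every codeword is within its budget,
so $\mu_n\in\cP_\Gamma$.

By Lemma~\ref{lem:compact}(a), there is a subsequence along which $\varepsilon_n$ tends to its limit inferior and $\mu_n$ tends to some
$\mu\in\oP_\Gamma$. All limits below are taken along this subsequence. Put $N_\cS\equiv\prod_{k\in\cS}|\cB_k|$. Since
$N_\cS\ge M_\cS|\cB|/|\cM|$, \eqref{eq:rates} and \eqref{eq:box-size} give
\begin{equation}\label{eq:subrates}
\liminf_n\frac1n\log N_\cS\ge R_\cS\qquad\mbox{for all }\cS.
\end{equation}

\emph{Step 2 (Concentration).} Fix $\theta$ with $R\notin\Lambda(\mu,W_\theta)$, and write $V\equiv W_\theta$. Choose $\cS$ and $r$ with
$I_\cS(\mu,V)<r<R_\cS$. Let $Z_1,\ldots,Z_n$ be the outputs of $V$ for the inputs $U_1,\ldots,U_n$, and define
\[
q_t(z\mid x_{\cS^c})\equiv\frac1n+\sum_{x_\cS}\Bigl(\prod_{k\in\cS}p^{(t)}_k(x_k)\Bigr)V(z\mid x_\cS,x_{\cS^c}),\qquad
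\xi_t\equiv\log\frac{V(Z_t\mid U_t)}{q_t(Z_t\mid U_{t,\cS^c})}.
\]
Without the term $1/n$, the mean of $\xi_t$ would be exactly $I_\cS(p^{(t)},V)$. That term only decreases $\xi_t$, so
\begin{equation}\label{eq:mean}
\E\Bigl[\frac1n\sum_{t=1}^n\xi_t\Bigr]\le I_\cS(\mu_n,V)\to I_\cS(\mu,V)<r.
\end{equation}
Let $v$ be the least positive entry of $V$. Since $1/n\le q_t\le2$, we have $|\xi_t|\le\log n$ almost surely once $n\ge2/v$.

For $s\ne t$, memorylessness gives the Markov chain $\xi_s-U_s-U_t-\xi_t$. Pinsker's inequality $\|P-Q\|_1\le\sqrt{2D(P\|Q)}$ and data
processing yield
\[
\operatorname{Cov}(\xi_s,\xi_t)\le(\log n)^2\bigl\|P_{\xi_s\xi_t}-P_{\xi_s}\times P_{\xi_t}\bigr\|_1\le(\log n)^2\sqrt{2I_\cB(U_s;U_t)}.
\]
Each diagonal term is at most $(\log n)^2$. By \eqref{eq:box-pairs} and the concavity of the square root,
\begin{equation}\label{eq:variance}
\operatorname{Var}\Bigl[\frac1n\sum_{t=1}^n\xi_t\Bigr]\le(\log n)^2\Bigl(\frac1n+\sqrt{2n^{-1/3}\log L}\Bigr)\to0.
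\end{equation}
By \eqref{eq:mean}, \eqref{eq:variance} and Chebyshev's inequality, $\Pr\{\sum_t\xi_t>nr\}\to0$.

\emph{Step 3 (Counting).} Let $D_{\bj}$ be the decoding sets used for this $\theta$. On the event $\sum_t\xi_t\le nr$, the channel probability
$V^n$ is at most $e^{nr}\prod_tq_t$. Therefore
\[
\Pr\Bigl\{Z^n\in D_{\bJ},\ \sum_t\xi_t\le nr\Bigr\}
\le\frac{e^{nr}}{|\cB|}\sum_{\bj\in\cB}\sum_{\bz\in D_{\bj}}\prod_{t=1}^nq_t\bigl(z_t\mid u_{t,\cS^c}(\bj)\bigr)
\le\frac{e^{nr}}{N_\cS}\Bigl(1+\frac{|\cZ|}n\Bigr)^n.
\]
For the last inequality, fix the messages of the users in $\cS^c$; there are $|\cB|/N_\cS$ ways to do so. The product is then a fixed function
of $\bz$ with total sum $(1+|\cZ|/n)^n$, and the sets $D_{\bj}$ are disjoint. The bound is at most $e^{nr+|\cZ|}/N_\cS$, which tends to zero by
\eqref{eq:subrates}. Together with Step~2, this shows that $e_\theta(\cB)\to1$.

\emph{Step 4 (Averaging).} The boxes, the subsequence and $\mu$ were all chosen before $\theta$. Hence Fatou's lemma and \eqref{eq:box-error}
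give
\[
w\{\theta:R\notin\Lambda(\mu,W_\theta)\}\le\liminf_n\int_\Theta e_\theta(\cB)\,dw(\theta)=\liminf_ne(\cB)\le\lim_n\varepsilon_n.
\]
By the choice of the subsequence, this is \eqref{eq:converse}.\hfill$\Box$

%% ====================================================================
\section{$\varepsilon$-Capacity Regions in the Four CSI Scenarios}\label{sec:regions}
\subsection{Proof of Theorem~\ref{thm:main}(a)}

\emph{Direct part.} Proposition~\ref{prop:direct} with $\cF=\{\mu\}$ shows that each set in the union \eqref{eq:I} lies in the closed set
$C^{\rm no}_\Gamma(\varepsilon)$. Thus $\cI_\Gamma(\varepsilon)\subseteq C^{\rm no}_\Gamma(\varepsilon)\subseteq C^{\rm rx}_\Gamma(\varepsilon)$.

\emph{Converse part.} Let $R$ be $\varepsilon$-achievable in scenario ``rx''. Proposition~\ref{prop:converse} gives $\mu\in\oP_\Gamma$ with
$w\{\theta:R\notin\Lambda(\mu,W_\theta)\}\le\varepsilon$. For each $\gamma>0$, Lemma~\ref{lem:compact}(c) then gives $\nu\in\cP_\Gamma$ with
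$w\{\theta:(R-\gamma)^+\notin\Lambda(\nu,W_\theta)\}\le\varepsilon$. So $(R-\gamma)^+\in\cI_\Gamma(\varepsilon)$ for every $\gamma>0$. Since
$\cI_\Gamma(\varepsilon)$ is closed, it contains $R$, and hence all of $C^{\rm rx}_\Gamma(\varepsilon)$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:main}(b)}

\emph{Direct part.} Let $R\in\cO_\Gamma(\varepsilon)$ and $\gamma>0$. Whenever $R\in C_\Gamma(W_\theta)$, Lemma~\ref{lem:compact}(c) gives
$\nu\in\cF_\gamma$ with $(R-\gamma)^+\in\Lambda(\nu,W_\theta)$. Proposition~\ref{prop:direct} with $\cF=\cF_\gamma$ therefore gives
$(R-\gamma)^+\in C^{\rm tx}_\Gamma(\varepsilon)$. Letting $\gamma\downarrow0$, we obtain
$\cO_\Gamma(\varepsilon)\subseteq C^{\rm tx}_\Gamma(\varepsilon)\subseteq C^{\rm rt}_\Gamma(\varepsilon)$.

\emph{Converse part.} This step is the same as in \cite[Theorem~6]{HY-II}. Let $R$ be $\varepsilon$-achievable in scenario ``rt''. For each
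$\theta$ with $R\notin C_\Gamma(W_\theta)$, apply Corollary~\ref{cor:strong} to the codes used for that $\theta$. It gives $e_\theta(\cM)\to1$.
By \eqref{eq:error} and Fatou's lemma,
\[
w\{\theta:R\notin C_\Gamma(W_\theta)\}\le\liminf_n\varepsilon_n\le\varepsilon.
\]
Thus $R\in\cO_\Gamma(\varepsilon)$. This region is closed by Lemma~\ref{lem:compact}(b), so it contains
$C^{\rm rt}_\Gamma(\varepsilon)$.\hfill$\Box$

\subsection{The capacity region and well-ordered mixtures}

We now read off Theorems~5 and 8 of \cite{HY-II}, for $K$ users.

\begin{corollary}[Capacity region]\label{cor:zero}
With the essential infimum taken with respect to $w$,
\[
C^{\rm no}_\Gamma(0)=\Cl\Bigl(\bigcup_{\mu\in\cP_\Gamma}\bigl\{R\in\R_+^K:R_\cS\le\operatorname*{ess\,inf}_\theta I_\cS(\mu,W_\theta)\mbox{ for all }\cS\bigr\}\Bigr).
\]
\end{corollary}

\begin{proof}
There are finitely many sets $\cS$, so the displayed inequalities hold exactly when $R\in\Lambda(\mu,W_\theta)$ for almost every $\theta$. The
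right side is therefore $\cI_\Gamma(0)$.
\end{proof}

Put $\Theta_R\equiv\{\theta:R\in C_\Gamma(W_\theta)\}$. The hypothesis of the next corollary is condition $(C_\varepsilon)$ of \cite{HY-II}.

\begin{corollary}[Well-ordered mixtures]\label{cor:ordered}
Suppose that each $R\in\cO_\Gamma(\varepsilon)$ admits an input $\mu\in\cP_\Gamma$ with $R\in\Lambda(\mu,W_\theta)$ for almost every
$\theta\in\Theta_R$. Then all four $\varepsilon$-capacity regions equal $\cI_\Gamma(\varepsilon)=\cO_\Gamma(\varepsilon)$.
\end{corollary}

\begin{proof}
For such $R$ and $\mu$ we have $w\{\theta:R\notin\Lambda(\mu,W_\theta)\}\le w(\Theta\setminus\Theta_R)\le\varepsilon$. Hence
$\cO_\Gamma(\varepsilon)\subseteq\cI_\Gamma(\varepsilon)$. Theorem~\ref{thm:main} and
$C^{\rm no}_\Gamma(\varepsilon)\subseteq C^{\rm rt}_\Gamma(\varepsilon)$ give the rest.
\end{proof}

\begin{remark}[Examples]
As Han and Yagi observe, the hypothesis holds when one input is optimal for all components, as the uniform input is for additive noise on a
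cyclic group without costs. It also holds for a family ordered by degradation in which every nonempty $\Theta_R$ has a most degraded member.
An input that supports $R$ on that member supports it on all of $\Theta_R$, by data processing.
\end{remark}

\subsection{Discussion: comparison with wringing}

Wringing \cite{Dueck81,Ahl82} also fixes codeword letters at a few times, but its purpose is to weaken the dependence \emph{between users}
that expurgation has created. Lemma~\ref{lem:box} weakens the dependence \emph{between times}. Once that is done, the information density
concentrates under the uniform law on the box, and the average error probability can be bounded directly. There is no reduction to maximal
error, no appeal to Augustin's bound, and no residual dependence between users to remove.

This also explains the stronger conclusion. The obstacle identified in \cite[Sec.~VI-I]{HY-II} is that a subcode with small maximal error over
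$W_\theta$ depends on $\theta$, and so does its input distribution. Property \eqref{eq:box-pairs} does not mention the channel. One box, and
hence one input $\mu$, therefore serves for every $\theta$ and every $\cS$.

%% ====================================================================
\section{Concluding Remarks}\label{sec:conc}

One direct argument and one converse argument determine the $\varepsilon$-capacity regions of a finite-alphabet mixed memoryless MAC in all
four CSI scenarios. The converse rests on minimizing \eqref{eq:potential}, and it needs no separate treatment of $\varepsilon=0$, of costs, or
of more than two users.

The argument is of first order only. It does not recover the remainder $O((\log n)/\sqrt n)$ of \cite{Ahl82} and \cite[Lemma~13]{HY-II}, or the
remainder $O(1/\sqrt n)$ of \cite{Kos22}. Neither is needed for the $\varepsilon$-capacity regions, but a second-order analysis of mixed MACs
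would require a finer choice of subcode.

%% ====================================================================
\appendices
\section{Proofs of the Two Tools}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
(a) The Borel probability measures on a compact metric space form a compact metrizable space under weak convergence. Each $c_k(\mu)$ is the
integral of a continuous function, so $\oP_\Gamma$ is a closed subset of that space. The function $I_\cS(p,V)$ is uniformly continuous on the
compact set $\Delta\times\cV$. Hence, if $\mu_i\to\mu$ and $V_i\to V$,
\[
|I_\cS(\mu_i,V_i)-I_\cS(\mu,V)|\le\max_{p\in\Delta}|I_\cS(p,V_i)-I_\cS(p,V)|+|I_\cS(\mu_i,V)-I_\cS(\mu,V)|\to0.
\]

(b) Fix $V$. The vector of all the numbers $I_\cS(\mu,V)$ and $c_k(\mu)$ is the $\mu$-average of a continuous map from $\Delta$ to a Euclidean
space. The convex hull of the range of this map is compact, so it contains the average. Thus some finitely supported input has the same vector,
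and $\Lambda(\mu,V)\subseteq C_\Gamma(V)$.

Next let $(R^{(i)},V_i)\to(R,V)$, with $R^{(i)}\in\Lambda(\mu_i,V_i)$ and $\mu_i\in\cP_\Gamma$. By (a), the sequence $\mu_i$ has a limit point
$\mu\in\oP_\Gamma$, and $R\in\Lambda(\mu,V)\subseteq C_\Gamma(V)$. This proves the second claim.

Finally let $R^{(i)}\to R$ with $R^{(i)}\in\cO_\Gamma(\varepsilon)$. Each $C_\Gamma(W_\theta)$ is closed, so a component that excludes $R$
excludes $R^{(i)}$ for all large $i$. Fatou's lemma gives $w\{\theta:R\notin C_\Gamma(W_\theta)\}\le\varepsilon$.

(c) Partition each of the $K$ probability simplices into finitely many convex Borel sets of small diameter, for instance by a grid. Their
products partition $\Delta$ into cells. Given $\mu\in\oP_\Gamma$, move the mass of each cell of positive measure to the product pmf whose $k$th
factor is the conditional mean of $p_k$ on that cell. This preserves every $c_k(\mu)$, and no mass leaves its cell. Letting the diameters tend
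to zero shows that $\cP_\Gamma$ is dense in $\oP_\Gamma$.

By (a), each $I_\cS$ is uniformly continuous on $\oP_\Gamma\times\cV$, and the dense set $\cP_\Gamma$ contains arbitrarily fine finite nets of
$\oP_\Gamma$. Take for $\cF_\gamma$ a net so fine that every $\mu$ has some $\nu\in\cF_\gamma$ with $I_\cS(\nu,V)\ge I_\cS(\mu,V)-\gamma$ for all
$\cS$ and $V$. Let $R\in\Lambda(\mu,V)$ and $R'\equiv(R-\gamma)^+$. For each $\cS$, either $R'_\cS=0$, or some entry in $\cS$ was lowered by the
full amount $\gamma$, so that $R'_\cS\le R_\cS-\gamma$. In both cases $R'_\cS\le I_\cS(\nu,V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Fix a joint type $P_{ABZ}$ and consider the words $\ba$ for which $(\ba,\bb,\bz)$ has this type. Each has probability $e^{-mH(A|BZ)}$ under the
law $\prod_tP_{A|BZ}(\cdot\mid b_t,z_t)$, so there are at most $e^{mH(A|BZ)}$ of them. By the nonnegativity of divergence, each satisfies
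\[
\prod_tQ(a_t\mid b_t)\le\prod_tP_{A|B}(a_t\mid b_t)=e^{-mH(A|B)}.
\]
The type therefore occurs with probability at most $e^{-mI(A;Z|B)}$. Sum over the types with $I(A;Z\mid B)\ge r$, of which there are at most
$(m+1)^{|\mathsf A||\mathsf B||\cZ|}$.
\end{proof}

\end{document}
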